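\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\RR}{{\bf R}}
\newcommand{\CC}{{\bf C}}
\newcommand{\dc}{\operatorname{dc}}
\newcommand{\bdc}{\overline{\operatorname{dc}}}
\newcommand{\brank}{\operatorname{b\text{-}rank}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Zeros}{\operatorname{Zeros}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qst}[thm]{Question}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\title{Relative bi-polynomial rank and\\ the determinantal complexity of sums of products}
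\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The exact determinantal complexity is known for very few families of polynomials.
A sum of $r$ products of $d$ variables, all distinct, is the determinant of an affine matrix of size $(d-1)r+1$.
Ju recently proved that this size is optimal for $r\ge3$ and $d\le4$, and asked whether it is optimal for every $d$.
For large $d$ the best lower bound has been $rd/2$.
Starting from Yabe's bi-polynomial rank, we introduce a relative version, which also records the common zeros of the factors.
We prove that it bounds the size of regular determinantal representations from below.
Unlike the Hessian bounds of Mignon--Ressayre and Yabe, the new bound profits from a Hessian of \emph{small} rank.
As a consequence, Ju's question has an affirmative answer over every field.
The same inequality shows that the determinant of a $d$ by $d$ Hermitian matrix, whose complex determinantal complexity is $d$, has real determinantal complexity at least $d^2$.
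It also gives quadratic lower bounds for the Pfaffian and for symmetric representations of the determinant.
\end{abstract}

\section{Introduction}\label{sec_intro}
For positive integers $r$ and $d$, the \emph{sum of products} $F_{r,d}$ is the polynomial
\[
F_{r,d}:=\sum_{i=1}^r\prod_{j=1}^d x_{i,j}
\]
in $rd$ variables.
Every homogeneous depth-three circuit of degree $d$ with $r$ product gates arises from $F_{r,d}$ by a linear substitution.
Valiant~\cite{Valiant} showed how to turn any formula into a determinant, and it is natural to ask how much his conversion wastes on this universal example.

Let $K$ be a field with algebraic closure $\overline K$, and write $K[x]=K[x_1,\dots,x_D]$.
\begin{df}[see~\cite{MR}]
A \emph{representation} of $p\in K[x]$ of \emph{size} $n$ is an $n\times n$ matrix $Q$ over $K[x]$, with entries of degree at most one, such that $\det Q=p$.
The least size of a representation is the \emph{determinantal complexity} $\dc_K(p)$.
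For $K=\CC$, the \emph{border determinantal complexity} $\bdc(p)$ is the least $n$ such that $p$ is a coefficientwise limit of polynomials having representations of size $n$.
\end{df}

The standard construction gives $\dc_K(F_{r,d})\le(d-1)r+1$; we recall it in Section~\ref{sec_abp}.
Determinants can do much better than this construction when $r=2$, because a single matrix of size $d$ accommodates both products.
The following summarizes what is known.
\begin{thm}[{Ju~\cite[Section 1.3.2]{Ju}}]\label{thm_ju}
Let $d\ge2$. Then $\dc_\CC(F_{1,d})=\dc_\CC(F_{2,d})=d$.
For $r\ge3$ we have $\bdc(F_{r,d})\ge rd/2$, and
\[
\dc_\CC(F_{r,d})=(d-1)r+1\quad(d\le4),\qquad \dc_\CC(F_{r,d})\ge3r+1\quad(d\ge5).
\]
\end{thm}
Thus a factor tending to two separates the upper and lower bounds as $d$ grows.
\begin{qst}[{Ju~\cite[Question 1.7]{Ju}}]\label{qst_ju}
Is $\dc_\CC(F_{r,d})=(d-1)r+1$ for all $r\ge3$ and $d\ge5$?
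\end{qst}

\paragraph{Our contribution.}
We settle Question~\ref{qst_ju} by refining an idea of Yabe~\cite{Yabe}.
He expands a representation around a zero of $p$, and finds that the Taylor coefficients of $p$ are short sums of products.
The least number of products is his \emph{bi-polynomial rank}.
For the quadratic coefficient, the factors are the entries of one row and one column of the matrix.
Our observation is that the subspace on which all these factors vanish is severely constrained.
We therefore keep it as part of the data.
\begin{df}\label{df_rel}
Let $q$ be a quadratic form on a finite-dimensional $K$-vector space $V$, and let $L\subseteq V$ be a subspace.
The \emph{bi-polynomial rank of $q$ relative to $L$}, written $\brank_L(q)$, is the least $m$ for which there are linear forms $f_1,\dots,f_m,g_1,\dots,g_m$ on $V$ with
\[
q=\sum_{i=1}^m f_ig_i\qquad\text{and}\qquad \bigcap_{i=1}^m(\ker f_i\cap\ker g_i)=L.
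\]
Zero forms are allowed. If there is no such $m$, we put $\brank_L(q):=\infty$.
\end{df}
Minimizing over $L$ recovers Yabe's bi-polynomial rank of $q$.

We follow the notation of~\cite{Yabe}: $\Zeros(p)\subseteq K^D$ is the zero set of $p$, and $p^{(k)}_{x_0}$ is the homogeneous part of degree $k$ of $p_{x_0}(x):=p(x_0+x)$.
For $x_0\in\Zeros(p)$, put
\[
T_{x_0}:=\{y\in K^D\mid p^{(1)}_{x_0}(y)=0\},\qquad q_{x_0}:=p^{(2)}_{x_0}\big|_{T_{x_0}}.
\]
A subspace $L\subseteq T_{x_0}$ is \emph{flat} at $x_0$ if $\nabla p(x_0+y)=\nabla p(x_0)$ for every $y$ in the $\overline K$-span of $L$.
A representation $Q$ of size $n$ is \emph{regular} if $\rank Q(z)\ge n-1$ for every $z\in\overline K^D$.
By a theorem of von zur Gathen, all representations of $p$ are regular when the singular locus of $p$ has codimension at least five; see Section~\ref{sec_regular}.
Our main inequality is as follows.
\begin{thm}\label{thm_main}
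Let $p\in K[x]$ have a regular representation of size $n$, and let $x_0\in\Zeros(p)$.
Then some subspace $L\subseteq T_{x_0}$ is flat at $x_0$ and satisfies
\[
n\ge1+\brank_L(q_{x_0}).
\]
\end{thm}
Suppose that $K$ is algebraically closed of characteristic other than two, and that no nonzero subspace is flat at $x_0$.
By Proposition~\ref{prop_formula}, the inequality then implies
\[
n\ge1+\dim T_{x_0}-\tfrac12\rank q_{x_0}.
\]
The rank enters with a minus sign, whereas it enters the bound of Mignon and Ressayre~\cite{MR} with a plus sign.
So we should look for a degenerate zero rather than a generic one.
For sums of products there is a zero at which nothing is lost.
\begin{thm}\label{thm_sum}
Let $K$ be any field, $r\ge3$, and $d_1,\dots,d_r\ge2$. Then
\[
\dc_K\Big(\sum_{i=1}^r\prod_{j=1}^{d_i}x_{i,j}\Big)=1+\sum_{i=1}^r(d_i-1).
\]
In particular, $\dc_K(F_{r,d})=(d-1)r+1$ for all $r\ge3$ and $d\ge2$.
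\end{thm}
Regularity does not pass to limits, so Theorem~\ref{thm_main} says nothing about $\bdc$.
A separate argument shows that taking limits saves at most the cost of one product.
\begin{thm}\label{thm_border}
For $r,d\ge2$ we have $\bdc(F_{r,d})\ge(d-1)(r-1)+1$.
\end{thm}

\paragraph{Dependence on the field.}
Yabe~\cite{Yabe} replaced the rank of the Hessian by its signature, and so gained a factor of about two over $\RR$.
Combined with Theorem~\ref{thm_main}, the signature yields a quadratic gap between $\RR$ and $\CC$.
Let $h_d$ be the determinant of a $d\times d$ Hermitian matrix, viewed as a real polynomial in the $d^2$ real coordinates of the matrix.
Its definition and its degree give $\dc_\CC(h_d)=d$.
\begin{thm}\label{thm_real}
For $d\ge2$ we have $\dc_\RR(h_d)\ge d^2$.
\end{thm}
The signature alone cannot give more than $2d$ here, since the Hessian of $h_d$ has rank at most $2d$ at every zero.
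Similar bounds hold over an arbitrary field for the determinant $\det_d$ of a generic $d\times d$ matrix, and for the Pfaffian $\Pf_{2d}$ of a generic alternating matrix of size $2d$.
\begin{thm}\label{thm_det}
For $d\ge2$, each of the following has size at least $d(d+1)/2$:

(i) a regular representation of $\det_d$;

(ii) a representation of $\det_d$ by a symmetric matrix;

(iii) any representation of $\Pf_{2d}$.
\end{thm}

\paragraph{Related work.}
Besides~\cite{Yabe}, the closest work is that of Alper, Bogart and Velasco~\cite{ABV}.
For a form of degree at least three whose singular locus has codimension $c\ge5$, they proved the lower bound $c+1$.
They expand at the origin, and use an isotropic subspace to bound the number of independent entries in one row and one column.
We borrow this step in Lemma~\ref{lem_iso}, and their theorem is the case $x_0=0$ of Theorem~\ref{thm_main}.
Ju~\cite{Ju} reached $d=4$ by also using the rank of the Hessian on the singular locus.
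We work at a smooth zero instead, where the new ingredient is that regularity keeps the whole gradient constant along $L$.

Our inequality never exceeds $D+1$.
Bounds that are superlinear in $D$ have recently been obtained by counting solutions of polynomial systems, for power sums by Sheshadri~\cite{Sheshadri} and by Kumar and Volk~\cite{KV}, and for the permanent in~\cite{OpenAI}.
Those arguments lose constant factors, and so do not decide Question~\ref{qst_ju}.

The branching program of Mahajan and Vinay~\cite{MV} leads to regular representations~\cite{IL} and symmetric representations~\cite{GKKP} of $\det_d$ of size $O(d^3)$, the latter in characteristic other than two.
Separating real and imaginary parts in that program gives $\dc_\RR(h_d)=O(d^3)$.
We know of no published superlinear lower bound for the quantities in Theorems~\ref{thm_real} and~\ref{thm_det}, and we do not determine their exact order of growth.

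\paragraph{Organization.}
Section~\ref{sec_basic} computes the relative bi-polynomial rank and collects facts on regularity and branching programs.
Section~\ref{sec_sums} treats sums of products: Theorem~\ref{thm_sum} is proved in Section~\ref{sec_exact}, and Theorem~\ref{thm_border} in Section~\ref{sec_border}.
Section~\ref{sec_quadratic} contains the proofs of Theorems~\ref{thm_det} and~\ref{thm_real}.
The proof of Theorem~\ref{thm_main}, which uses none of the other sections, is given in Section~\ref{sec_proof}.

\section{Basic properties of relative b-rank}\label{sec_basic}
\subsection{Relative b-rank, rank and signature}\label{sec_rank}
Let $\eta_m(y,z):=\sum_{i=1}^m y_iz_i$, a quadratic form on $K^{2m}$.
Its polar form $\sum_i(y_iz_i'+y_i'z_i)$ is nondegenerate in every characteristic, and $\perp$ will refer to this bilinear form.
A decomposition as in Definition~\ref{df_rel} is the same as a linear map
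\begin{equation}\label{eq_phi}
\varphi\colon V\to K^{2m}\qquad\text{with}\qquad q=\eta_m\circ\varphi,\quad\ker\varphi=L.
\end{equation}
Case (ii) of the next lemma is the relative version of Yabe's signature bound~\cite[Lemma 3.1]{Yabe}.
\begin{lem}\label{lem_iso}
Let $U\subseteq V$ be a subspace satisfying one of the following conditions:

(i) $q$ vanishes on $U$;

(ii) $K=\RR$ and $q$ is semidefinite on $U$.

\noindent Then $\brank_L(q)\ge\dim U-\dim(U\cap L)$.
\end{lem}
\begin{proof}
Take $\varphi$ as in \eqref{eq_phi} and put $W:=\varphi(U)$.
Since $\dim W=\dim U-\dim(U\cap L)$, we must show that $\dim W\le m$.

In case (i), $\eta_m$ vanishes on $W$, and hence so does its polar form.
Thus $W\subseteq W^\perp$, and $\dim W^\perp=2m-\dim W$ gives the claim.

In case (ii), suppose that $\eta_m\ge0$ on $W$.
The form $\eta_m$ is negative definite on the $m$-dimensional space $\{(y,-y)\}$, so this space meets $W$ only in $0$, and $\dim W\le m$.
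If $\eta_m\le0$ on $W$, use $\{(y,y)\}$ instead.
\end{proof}

The relative b-rank can be finite only if $L$ lies in the radical of $q$.
In that case there is a closed formula.
\begin{prop}\label{prop_formula}
Let $L$ be a subspace of the radical of $q$, of codimension $c$ in $V$.

(i) If $K$ is algebraically closed of characteristic other than two, then $\brank_L(q)=c-\lfloor\frac12\rank q\rfloor$.

(ii) If $K=\RR$ and $q$ has $n_+$ positive and $n_-$ negative eigenvalues, then $\brank_L(q)=c-\min\{n_+,n_-\}$.
\end{prop}
\begin{proof}
Passing to $V/L$, we may assume that $L=0$ and $\dim V=c$.

For (i), let $W$ be the image of a map $\varphi$ as in \eqref{eq_phi}.
The radical of $\eta_m|_W$ is $W\cap W^\perp$.
Hence $c-\rank q\le\dim W^\perp=2m-c$, that is, $m\ge c-\frac12\rank q$.
For (ii), apply Lemma~\ref{lem_iso} to a subspace of dimension $c-\min\{n_+,n_-\}$ on which $q$ is semidefinite.

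Conversely, let $s$ be $\lfloor\frac12\rank q\rfloor$ in case (i) and $\min\{n_+,n_-\}$ in case (ii).
In suitable coordinates,
\[
q=\sum_{i=1}^s u_iv_i+\sum_{j=1}^{c-2s}w_j\cdot(\epsilon_jw_j),\qquad\epsilon_j\in\{0,1,-1\}.
\]
This decomposition has $c-s$ terms, and its factors have no common zero other than $0$.
\end{proof}

All our applications use Theorem~\ref{thm_main} in the following form.
\begin{cor}\label{cor_use}
Let $p$ have a regular representation of size $n$, and let $x_0\in\Zeros(p)$.
Let $U\subseteq K^D$ be a subspace satisfying one of the following conditions:

(i) the restriction of $p_{x_0}$ to $U$ is the zero polynomial;

(ii) $K=\RR$, $U\subseteq T_{x_0}$, and $q_{x_0}$ is semidefinite on $U$.

\noindent Then some subspace $L\subseteq U$ is flat at $x_0$ and satisfies $n\ge1+\dim U-\dim L$.
\end{cor}
\begin{proof}
In case (i), each $p^{(k)}_{x_0}$ vanishes on $U$, so $U\subseteq T_{x_0}$ and $q_{x_0}|_U=0$.
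In both cases, let $L'$ be the flat subspace provided by Theorem~\ref{thm_main}.
Then $L:=U\cap L'$ is flat too, and Lemma~\ref{lem_iso} gives the inequality.
\end{proof}

\subsection{Regular representations}\label{sec_regular}
Let $\Sing(p)\subseteq\overline K^D$ be the set on which $p$ and $\nabla p$ vanish.
For a representation $Q$ of size $n$, put
\[
Z(Q):=\{z\in\overline K^D\mid\rank Q(z)\le n-2\}.
\]
Thus $Q$ is regular exactly when $Z(Q)$ is empty.
\begin{lem}\label{lem_corank}
Let $Q$ be a representation of $p$ over $K$, and let $z\in Z(Q)\cap K^D$.
Then $p^{(0)}_z=p^{(1)}_z=0$, and
\[
p^{(2)}_z=\gamma\,(a_{11}a_{22}-a_{12}a_{21})
\]
for some $\gamma\in K$ and linear forms $a_{ij}$ over $K$.
If $Q$ is symmetric, we can take $a_{12}=a_{21}$.
\end{lem}
\begin{proof}
Choose invertible $S,S'$ over $K$ such that the first two rows and the first two columns of $SQ(z)S'$ vanish.
If $Q$ is symmetric, we can choose $S'=S^\top$.
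Let $M$ be the remaining block of $SQ(z)S'$, of size $n-2$.
The first two rows of $SQ(z+x)S'$ consist of linear forms, so its determinant has no terms of degree less than two.
A term of degree two uses only the constant parts of the other rows, and these are supported on $M$.
The part of degree two is therefore $\det M$ times the leading $2\times2$ minor.
\end{proof}
\begin{lem}[von zur Gathen~\cite{vzG}]\label{lem_vzg}
We have $Z(Q)\subseteq\Sing(p)$, and every irreducible component of $Z(Q)$ has codimension at most four.
In particular, if $\Sing(p)$ has codimension at least five, then every representation of $p$ is regular.
\end{lem}
\begin{proof}
The inclusion is Lemma~\ref{lem_corank} over $\overline K$.
The codimension bound is the height theorem for determinantal ideals~\cite{EN}: each component of the locus where an $n\times n$ polynomial matrix has rank at most $k$ has codimension at most $(n-k)^2$.
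\end{proof}

\subsection{Representations and arithmetic branching programs}\label{sec_abp}
An \emph{arithmetic branching program} is an acyclic directed graph with a source and a sink, whose edges carry affine forms.
It computes the sum, over all paths from the source to the sink, of the products of the labels.
Vertices other than the source and the sink are \emph{inner}.
\begin{fct}[see~\cite{Valiant,IL}]\label{fct_abp}
A polynomial computed by a program with $w$ inner vertices has a representation of size $w+1$.
\end{fct}
\begin{proof}
Let $a$ be the total label of the edges from the source to the sink.
Let the vectors $b$ and $c$ list the labels from the source to the inner vertices and from the inner vertices to the sink.
Let $N$ be the matrix of labels between inner vertices.
The graph is acyclic, so $N$ is nilpotent and
\[
\det\begin{pmatrix}a&-b^\top\\c&I-N\end{pmatrix}=a+b^\top(I-N)^{-1}c=a+\sum_{k\ge0}b^\top N^kc.
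\]
The right-hand side is the polynomial computed by the program.
\end{proof}

\section{Lower bounds for sums of products}\label{sec_sums}
\subsection{The exact determinantal complexity}\label{sec_exact}
\begin{proof}[Proof of Theorem~\ref{thm_sum}]
Put $p:=\sum_{i}\prod_{j}x_{i,j}$ and $w:=\sum_i(d_i-1)$.
Join a source to a sink by $r$ internally disjoint paths, the $i$th one labeled $x_{i,1},\dots,x_{i,d_i}$.
This program computes $p$ and has $w$ inner vertices.
Fact~\ref{fct_abp} gives $\dc_K(p)\le w+1$.

For the lower bound, consider a representation of size $n$.
The partial derivatives of $p$ are
\[
\frac{\partial p}{\partial x_{i,j}}=\prod_{l\ne j}x_{i,l}.
\]
They all vanish exactly when, for each $i$, at least two of $x_{i,1},\dots,x_{i,d_i}$ vanish.
So $\Sing(p)$ has codimension $2r\ge6$, and the representation is regular by Lemma~\ref{lem_vzg}.

Let $x_0$ be the point with $x_{i,1}=0$ for all $i$ and with all other coordinates equal to $1$.
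Let
\[
U:=\{y\mid y_{1,1}=y_{2,1}=\dots=y_{r,1}=0\},
\]
a subspace of dimension $w$.
Each of the $r$ products vanishes identically on $x_0+U$.
By Corollary~\ref{cor_use}(i), there is a flat subspace $L\subseteq U$ with $n\ge1+w-\dim L$.

It remains to show that $L=0$.
Let $y\in L$.
Flatness, applied to $\partial p/\partial x_{i,1}$, gives
\[
\prod_{j=2}^{d_i}(1+ty_{i,j})=1\qquad(t\in\overline K,\ i=1,\dots,r).
\]
If some $y_{i,j}$ were nonzero, the left-hand side would vanish at $t=-1/y_{i,j}$.
Hence $y=0$, and $n\ge w+1$.
\end{proof}

\subsection{The border determinantal complexity}\label{sec_border}
Here we work over $\CC$ and use two known theorems.
A form is \emph{concise} if no linear change of coordinates reduces the number of its variables; $F_{r,d}$ is concise for $d\ge2$.
\begin{thm}[{Ju~\cite[Theorem 1.2]{Ju}}]\label{thm_subspace}
Let $p$ be a concise complex form and $x_0\in\Zeros(p)$.
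Then $x_0+L\subseteq\Zeros(p)$ for some linear subspace $L$ of codimension at most $\bdc(p)$.
\end{thm}
\begin{thm}[Rado~\cite{Rado}]\label{thm_rado}
Let $Y_1,\dots,Y_s$ be finite subsets of a vector space.
Either there are linearly independent vectors $v_1\in Y_1,\dots,v_s\in Y_s$, or there is a nonempty $I\subseteq\{1,\dots,s\}$ such that $\bigcup_{i\in I}Y_i$ spans a space of dimension at most $|I|-1$.
\end{thm}
The next lemma is a rank bound for a special depth-three identity.
Setting one factor of each product to zero is a familiar device in that subject; see~\cite{DS}.
\begin{lem}\label{lem_rado}
Let $s\ge1$, and let $L\subseteq\CC^{s\times d}$ be a linear subspace such that
\begin{equation}\label{eq_level}
\sum_{i=1}^s\prod_{j=1}^d(1+y_{i,j})=s\qquad(y\in L).
\end{equation}
Then $\dim L\le s-1$.
\end{lem}
\begin{proof}
We use induction on $s$.
Let $Y_i$ consist of the coordinates $y_{i,1},\dots,y_{i,d}$, regarded as linear forms on $L$.
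If we could choose linearly independent forms, one from each $Y_i$, then some $y\in L$ would give all of them the value $-1$.
Every product in \eqref{eq_level} would vanish at $y$, which is impossible.
By Theorem~\ref{thm_rado}, there is therefore a nonempty $I$ such that
\[
L':=\{y\in L\mid y_{i,j}=0\text{ for all }i\in I\text{ and all }j\}
\]
has codimension at most $|I|-1$ in $L$.

If $|I|=s$, then $L'=0$ and we are done. This covers the case $s=1$.
Otherwise, each product indexed by $I$ equals $1$ on $L'$.
Deleting the rows in $I$ identifies $L'$ with a subspace satisfying \eqref{eq_level} with $s-|I|$ in place of $s$.
The inductive hypothesis gives $\dim L\le(s-|I|-1)+(|I|-1)<s-1$.
\end{proof}
\begin{proof}[Proof of Theorem~\ref{thm_border}]
Let $x_0$ have $x_{1,1}=1-r$ and all other coordinates equal to $1$.
This is a zero of $F_{r,d}$.
Take $L$ as in Theorem~\ref{thm_subspace}, and let $L'$ consist of those $y\in L$ with $y_{1,1}=\dots=y_{1,d}=0$.
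Then $L'$ has codimension at most $\bdc(F_{r,d})$ in $\CC^{(r-1)\times d}$.
The first product equals $1-r$ on $x_0+L'$, so $L'$ satisfies \eqref{eq_level} with $s=r-1$.
By Lemma~\ref{lem_rado},
\[
\bdc(F_{r,d})\ge(r-1)d-(r-2)=(d-1)(r-1)+1.\qedhere
\]
\end{proof}

\section{Quadratic lower bounds for relatives of $\det_d$}\label{sec_quadratic}
Throughout this section $d\ge2$. We use the two $d\times d$ matrices
\[
X_1:=\diag(0,1,1,\dots,1),\qquad X_2:=\diag(0,0,1,\dots,1).
\]
The point $X_2$ decides whether a representation is regular, and Corollary~\ref{cor_use} is applied at $X_1$.
\begin{lem}\label{lem_dichotomy}
If a representation $Q$ of $\det_d$ is not regular, then $X_2\in Z(Q)$.
\end{lem}
\begin{proof}
The set $\Sing(\det_d)$ consists of the matrices of rank at most $d-2$.
It is irreducible of codimension four.
By Lemma~\ref{lem_vzg}, a nonempty $Z(Q)$ is a closed subset of it of codimension at most four in the space of all matrices.
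So the two sets coincide.
\end{proof}
\begin{lem}\label{lem_flat}
Let $L$ be flat for $\det_d$ at $X_1$.
Then every $Y\in L$ has zero first row and zero first column, and its remaining block $Y'$ is nilpotent.
\end{lem}
\begin{proof}
The gradient of the determinant is the transposed adjugate.
For $t\in\overline K$ and $M:=X_1+tY$, flatness gives $\adj M=\adj X_1=E_{11}$, the matrix unit.
Hence $E_{11}M=ME_{11}=(\det M)I$.
The first of these matrices has rank at most $1<d$, so $\det M=0$.
Thus the first row and the first column of $M$ vanish.
The $(1,1)$ entry of $\adj M$ shows that $\det(I+tY')=1$ for all $t$, so $Y'$ is nilpotent.
\end{proof}

\subsection{Regular, symmetric and Pfaffian bounds}
Gerstenhaber's theorem~\cite{Gerstenhaber} states that, over an infinite field, a linear space of nilpotent $k\times k$ matrices has dimension at most $\binom k2$.
\begin{proof}[Proof of Theorem~\ref{thm_det}]
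We may assume that $K$ is algebraically closed.

(i) Let $U$ be the space of matrices whose first column is zero.
It has dimension $d(d-1)$, and $\det_d$ vanishes on $X_1+U$.
By Lemma~\ref{lem_flat} and Gerstenhaber's theorem, a flat subspace at $X_1$ has dimension at most $\binom{d-1}2$.
Corollary~\ref{cor_use}(i) shows that the size is at least
\[
1+d(d-1)-\binom{d-1}2=\frac{d(d+1)}2.
\]

(ii) Suppose that a symmetric representation is not regular.
By Lemmas~\ref{lem_dichotomy} and~\ref{lem_corank}, the quadratic part of $\det_d$ at $X_2$ is a polynomial in three linear forms.
But this part is $x_{11}x_{22}-x_{12}x_{21}$, whose polar form has rank four.
So the representation is regular, and (i) applies.

(iii) The partial derivatives of $\Pf_{2d}$ are, up to sign, the principal Pfaffians of order $2d-2$.
Thus $\Sing(\Pf_{2d})$ consists of the alternating matrices of rank at most $2d-4$, and has codimension six.
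By Lemma~\ref{lem_vzg}, every representation of $\Pf_{2d}$ is regular.
It remains regular when restricted to the matrices
\[
\begin{pmatrix}O&X\\-X^\top&O\end{pmatrix},
\]
on which the Pfaffian equals $\pm\det X$.
After changing the sign of a row if necessary, (i) applies.
\end{proof}

\subsection{The Hermitian determinant over the field $\RR$}
The real coordinates of a Hermitian matrix form a complex-linear coordinate system on the space of all complex matrices.
Therefore $h_d$ is $\det_d$ written in other coordinates, and Lemmas~\ref{lem_dichotomy} and~\ref{lem_flat} apply to it.
Both $X_1$ and $X_2$ are real points.
The signature is used twice: once to prove regularity, and once to obtain the bound.
\begin{proof}[Proof of Theorem~\ref{thm_real}]
Let $Q$ be a real representation of $h_d$ of size $n$.

Suppose that $Q$ is not regular.
Then $X_2\in Z(Q)$, and by Lemma~\ref{lem_corank} the quadratic part of $h_d$ at $X_2$ is a sum of two products of real linear forms.
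This part is
\[
x_{11}x_{22}-(\operatorname{Re}x_{12})^2-(\operatorname{Im}x_{12})^2.
\]
It is negative definite on a subspace of dimension three.
But a sum of two products vanishes on a subspace of codimension at most two, which meets that subspace nontrivially.
This contradiction shows that $Q$ is regular.

Write a Hermitian matrix as
\[
Y=\begin{pmatrix}y_{11}&v^*\\v&Y'\end{pmatrix}.
\]
Then $\det(X_1+Y)=y_{11}\det(I+Y')-v^*\adj(I+Y')\,v$.
Consequently $T_{X_1}=\{Y\mid y_{11}=0\}$ has dimension $d^2-1$, and $q_{X_1}(Y)=-v^*v$ is negative semidefinite.
Corollary~\ref{cor_use}(ii), with $U=T_{X_1}$, gives a flat subspace $L$ of Hermitian matrices with
\[
n\ge d^2-\dim L.
\]
By Lemma~\ref{lem_flat}, every element of $L$ is nilpotent.
A nilpotent Hermitian matrix is zero, so $L=0$ and $n\ge d^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm_main}}\label{sec_proof}
We begin with Yabe's normal form~\cite[Lemma 5.1]{Yabe}, specialized to regular representations.
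\begin{lem}\label{lem_normal}
Let $Q$ be a regular representation of $p$ of size $n$, and let $x_0\in\Zeros(p)$.
Then $p_{x_0}$ has a regular representation of the form
\[
A(x)=\begin{pmatrix}a(x)&b(x)^\top\\c(x)&I+E(x)\end{pmatrix},
\]
where $b$ and $c$ have length $n-1$, and all entries of $a,b,c,E$ are linear forms over $K$.
\end{lem}
\begin{proof}
The matrix $Q(x_0)$ is singular, so regularity forces it to have rank $n-1$.
Choose invertible $S,S'$ over $K$ with $SQ(x_0)S'=\diag(0,1,\dots,1)$.
Rescaling the first row of $S$ does not affect this equation, so we may assume that $\det(SS')=1$.
Then $A(x):=SQ(x_0+x)S'$ has the required form.
It has the same rank as $Q(x_0+x)$ at every point, and hence is regular.
\end{proof}

Fix such an $A$, and put $\Delta(x):=\det(I+E(x))$.
Expansion along the first row and the first column gives
\begin{equation}\label{eq_expand}
p_{x_0}=a\,\Delta-b^\top\adj(I+E)\,c.
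\end{equation}
Since $\Delta=1+\tr E+\cdots$ and $\adj(I+E)=I+\cdots$, we obtain
\begin{equation}\label{eq_low}
p^{(1)}_{x_0}=a,\qquad p^{(2)}_{x_0}=a\tr E-b^\top c.
\end{equation}
In particular $T_{x_0}=\ker a$. Define
\[
L:=\{y\in K^D\mid a(y)=0,\ b(y)=c(y)=0\}\subseteq T_{x_0}.
\]
The following proposition is where regularity at points other than $x_0$ is needed.
\begin{prop}\label{prop_flat}
The subspace $L$ is flat at $x_0$.
\end{prop}
\begin{proof}
Let $\overline L\subseteq\overline K^D$ be the $\overline K$-span of $L$.
For $y\in\overline L$, the first row and the first column of $A(y)$ vanish.
Hence
\[
\rank(I+E(y))=\rank A(y)\ge n-1,
\]
and so $\Delta(y)\ne0$.
A polynomial with no zero on a vector space over an algebraically closed field is constant.
Therefore $\Delta=\Delta(0)=1$ on $\overline L$.

Now differentiate \eqref{eq_expand} at a point $y\in\overline L$.
Each term of $b^\top\adj(I+E)\,c$ contains an entry of $b$ and an entry of $c$ as factors.
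Both vanish at $y$, so the gradient of this term is zero at $y$.
As $a(y)=0$, the product rule leaves
\[
\nabla p(x_0+y)=\Delta(y)\,\nabla a=\nabla a.
\]
The right-hand side does not depend on $y$, because $a$ is linear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The form $a$ vanishes on $T_{x_0}$, so \eqref{eq_low} gives
\[
q_{x_0}=\sum_{i=1}^{n-1}(-b_i)\,c_i\qquad\text{on }T_{x_0}.
\]
The common zero set of these factors in $T_{x_0}$ is exactly $L$.
Thus $\brank_L(q_{x_0})\le n-1$, and $L$ is flat by Proposition~\ref{prop_flat}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABV} J.~Alper, T.~Bogart and M.~Velasco. A lower bound for the determinantal complexity of a hypersurface. \emph{Found. Comput. Math.}, 17:829--836, 2017.
\bibitem{DS} Z.~Dvir and A.~Shpilka. Locally decodable codes with two queries and polynomial identity testing for depth 3 circuits. \emph{SIAM J. Comput.}, 36:1404--1434, 2007.
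\bibitem{EN} J.~A. Eagon and D.~G. Northcott. Ideals defined by matrices and a certain complex associated with them. \emph{Proc. Roy. Soc. London Ser. A}, 269:188--204, 1962.
\bibitem{vzG} J.~von zur Gathen. Permanent and determinant. \emph{Linear Algebra Appl.}, 96:87--100, 1987.
\bibitem{Gerstenhaber} M.~Gerstenhaber. On nilalgebras and linear varieties of nilpotent matrices, I. \emph{Amer. J. Math.}, 80:614--622, 1958.
\bibitem{GKKP} B.~Grenet, E.~L. Kaltofen, P.~Koiran and N.~Portier. Symmetric determinantal representation of formulas and weakly skew circuits. \emph{Contemp. Math.}, 556:61--96, 2011.
\bibitem{IL} C.~Ikenmeyer and J.~M. Landsberg. On the complexity of the permanent in various computational models. \emph{J. Pure Appl. Algebra}, 221:2911--2927, 2017.
\bibitem{Ju} J.-H. Ju. Lower bounds for determinantal complexity via affine linear subspaces and Hessian rank loci. arXiv:2612.16495, 2026.
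\bibitem{KV} M.~Kumar and B.~L. Volk. A quadratic lower bound on determinantal complexity. arXiv:2609.34462, 2026.
\bibitem{MV} M.~Mahajan and V.~Vinay. Determinant: combinatorics, algorithms, and complexity. \emph{Chicago J. Theoret. Comput. Sci.}, Article 5, 1997.
\bibitem{MR} T.~Mignon and N.~Ressayre. A quadratic bound for the determinant and permanent problem. \emph{Int. Math. Res. Not.}, 2004(79):4241--4253, 2004.
\bibitem{OpenAI} OpenAI. A cubic lower bound for border determinantal complexity of the permanent. Preprint, github.com/openai/math, September 2026.
\bibitem{Rado} R.~Rado. A theorem on independence relations. \emph{Quart. J. Math.}, 13:83--89, 1942.
\bibitem{Sheshadri} K.~Sheshadri. Conormal lower bounds for determinantal complexity: Fermat slices, tight bounds, and a ceiling. arXiv:2606.15970, 2026.
\bibitem{Valiant} L.~G. Valiant. Completeness classes in algebra. In \emph{Proc. 11th STOC}, pages 249--261, 1979.
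\bibitem{Yabe} A.~Yabe. Bi-polynomial rank and determinantal complexity. arXiv preprint, April 2015.
\end{thebibliography}
\end{document}
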